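\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GS}{\mathfrak S}
\newcommand{\GH}{\mathfrak H}
\newcommand{\GG}{\mathfrak G}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for H\"older estimates]
{A criterion for H\"older estimates of functions of self-adjoint operators in Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
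\keywords{Quasi-commutators, quasi-normed ideals, operator H\"older functions, Carleson measures, Hankel operators}
\subjclass[2020]{Primary 47A55, 47B10; Secondary 47A60, 47B35}

\begin{abstract}
For every $\s\in(0,1)$ and every $q\in(0,\infty)$ we find all functions $f$ such that
$\|f(A)J-Jf(B)\|_{q}\le C\|J\|^{1-\s}\||AJ-JB|^\s\|_{q}$
for arbitrary self-adjoint $A,B$ and bounded $J$. The answer is a Carleson-type condition on the local oscillations of $f$, and the estimate can be tested on rank one perturbations. As a consequence, for all $0<p<q<\infty$ we describe the functions that turn $\GS_p$-perturbations of bounded self-adjoint operators into $\GS_q$-perturbations. We also obtain A.\,V.~Sobolev's bound in $q$-normed ideals under the optimal smoothness assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be self-adjoint operators on separable Hilbert spaces $\GH$ and $\GG$, let $J:\GG\to\GH$ be bounded, and let $V=AJ-JB$. The subject of this paper is the inequality
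\begin{equation}\label{main:eq}
\|f(A)J-Jf(B)\|_{\GS}\le C(f)\|J\|^{1-\s}\||V|^\s\|_{\GS},
\end{equation}
where $\GS$ is a quasi-normed ideal and $0<\s\le1$. Of main interest are the Schatten classes $\GS=\GS_q$, $0<q<\infty$. For these we always write $p=\s q$, so that the last factor in \eqref{main:eq} equals $\|V\|_p^\s$.

We begin with the results closest to ours. Let $\s<1$. The scalar case of \eqref{main:eq} says that $f$ belongs to the H\"older class $\Lambda_\s$. Aleksandrov and Peller \cite{AP1,AP2} proved that this is also sufficient if $p>1$, but not if $p=1$. For $p=1$ they gave the sufficient condition $f\in B^\s_{\infty,1}$. They also showed that for any $q$ the function must lie locally in the Besov class $B^{1/q}_{q,q}$.

General ideals were treated by Sobolev \cite[Theorem 2.4]{Sob}. He proved \eqref{main:eq} in every $q$-normed ideal for compactly supported $f\in C^n(\R\setminus\{x_0\})\cap C(\R)$, $n\ge2$, with
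\begin{equation}\label{sing:eq}
|f^{(k)}(x)|\le |x-x_0|^{\gamma-k},\qquad k=0,1,\dots,n,\quad x\ne x_0,
\end{equation}
provided that $\s<\gamma$ and $(n-\s)q>1$. The end point $\s=\gamma<1$ was reached in all $\GS_q$ by Ricard \cite{R} for $f(x)=|x|^\s$. Huang, Sukochev and Zanin \cite{HSZ} extended this to all functions \eqref{sing:eq} with a suitable $n=n(q)$, without restrictions on the support, and to a large family of ideals. McDonald and Sukochev \cite{MS} found sufficient conditions of Besov type for $p\le1$. For example, if $r=p/(1-p)$ and $f\in\Lambda_\s\cap\dot B^{\s+1/r}_{r,\infty}$, then $A-B\in\GS_p$ implies that $f(A)-f(B)$ is in the weak class $\GS_{q,\infty}$.

Thus in the whole range $p\le1$ the necessary conditions and the sufficient ones do not meet. We close this gap. Fix an integer $n>1/q$, and let $\om(x,y)$ be the mean deviation of $f$ from the polynomials of degree less than $n$ on the interval $(x-y,x+y)$. Theorem \ref{main:thm} states that for $\s<1$ a function $f\in\Lambda_\s$ satisfies \eqref{main:eq} in $\GS_q$ \emph{if and only if}
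\begin{equation}\label{pre:eq}
\iint_{(x-y,x+y)\subset E}\om(x,y)^q\,\frac{dx\,dy}{y^2}\le C|E|^{\s q}
\quad\text{for all open sets } E\subset\R.
\end{equation}
Moreover, \eqref{pre:eq} already follows from the case $J=I$, $\rank V=1$ of \eqref{main:eq}.

The criterion has three consequences. Corollary \ref{ideal:cor} describes the functions for which \eqref{main:eq} holds in all ideals at once. This answers, for operators on a Hilbert space, Question 1.1 of \cite{HSZ}. Corollary \ref{qual:cor} settles, for bounded operators and all $p<q$, the problem studied in \cite{AP2} of when $A-B\in\GS_p$ implies $f(A)-f(B)\in\GS_q$. Corollary \ref{sing:cor} contains the theorem of \cite{Sob} with $(n-\s)q>1$ replaced by the optimal condition $nq>1$. The last corollary allows $\s=1$, but the criterion itself does not. We do not describe the functions satisfying \eqref{main:eq} in $\GS_q$ with $\s=1$ and $q\le1$; for $q=1$ this is the problem of describing operator Lipschitz functions. (For $\s=1$, $q>1$ they are the Lipschitz functions, see \cite{PS}.)

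As in \cite{Sob}, the proof of sufficiency starts from a quasi-analytic extension of $f$, here adapted to local polynomial approximation in the manner of Dyn'kin \cite{D}. For $q\le1$ it is then enough to treat rank one perturbations. For $q>1$ we make the coupling constant complex. This renders the perturbation smooth in Kato's sense, with no extra assumptions on the operators. The use of Kato smoothness for such estimates is due to Frank and Pushnitski \cite{FP}, where it is a hypothesis. The proof of necessity follows Peller's idea of testing with Hankel operators; the new step is to localize the test to an arbitrary open set.

The results are stated in Sect.~\ref{res:sect}. Sufficiency is proved in Sect.~\ref{suff:sect}, necessity in Sect.~\ref{nec:sect}, and the remaining corollaries in Sect.~\ref{cor:sect}.

\section{Main results}\label{res:sect}

\subsection{Quasi-normed ideals}
For a bounded operator $T$ let
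$s_k(T)=\inf\{\|T-F\|:\rank F<k\}$, $k\ge1$.
Each $s_k$ is lower semicontinuous under weak operator convergence. We write $\|T\|_q=(\sum_k s_k(T)^q)^{1/q}$ and $\|T\|_\infty=\|T\|$. A quasi-normed ideal is an ideal of compact operators that is complete in a symmetric quasi-norm. It is called $q$-normed, $0<q\le1$, if $\|\cdot\|_\GS^q$ is subadditive after an equivalent renorming. For $q\le1$ the functional $\|\cdot\|_q^q$ is subadditive.

Let $\beta_d$ be the quasi-norm on $\GS$ of the map $T\mapsto T\oplus\dots\oplus T$ ($d$ copies). The \emph{Boyd index} $\beta(\GS)=\lim_{d\to\infty}\log\beta_d/\log d$ is always finite. Clearly $\beta(\GS_q)=1/q$, and $\beta(\GS)\le1/q$ if $\GS$ is $q$-normed.

For $0<\s<1$ the class $\Lambda_\s$ consists of the functions $f:\R\to\C$ for which
$[f]_\s=\sup_{s\ne t}|f(s)-f(t)||s-t|^{-\s}$ is finite. We use two results of Aleksandrov and Peller.

\begin{prop}\label{AP:prop}
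\begin{enumerate}
\item If $0<\s<1$ and $1<p\le\infty$, then for bounded self-adjoint $A,B$ one has
$\|f(A)-f(B)\|_{p/\s}\le C[f]_\s\|A-B\|_p^\s$.
\item Let $\beta(\GS)<1/q$ and $T_2\in\GS$. If
$\sum_{k\le N}s_k(T_1)^q\le\sum_{k\le N}s_k(T_2)^q$ for all $N$, then $T_1\in\GS$ and $\|T_1\|_\GS\le C\|T_2\|_\GS$, with $C=C(\GS,q)$.
\end{enumerate}
\end{prop}

For (1) see \cite{AP1} and \cite[Sect.~5]{AP2}. Part (2) is the boundedness of Ces\`aro means in ideals of Boyd index less than $1$, see \cite[Sect.~3]{AP2}, applied to the ideal $\{X:|X|^{1/q}\in\GS\}$, whose index is $q\beta(\GS)$.

\subsection{The criterion}
We call the triple $A,B,J$ \emph{admissible} if $JD(B)\subset D(A)$ and $V=AJ-JB$ extends to a bounded operator. If $f$ grows at most linearly, then $f(A)J-Jf(B)$ is defined on $D(B)$. The estimates below include the claim that it extends to a bounded operator.

Let $\Pi=\{z=x+iy:y>0\}$ and $d\lambda=y^{-2}dx\,dy$. For $z\in\Pi$ and an open set $E\subset\R$ put
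\[
I_z=(x-y,x+y),\qquad \widehat E=\{z\in\Pi:I_z\subset E\}.
\]
Given an integer $n\ge1$, define the local oscillation
\[
\om(z)=\inf_{\deg Q<n}\frac1{|I_z|}\int_{I_z}|f(s)-Q(s)|\,ds,
\]
the infimum being taken over polynomials. For $f\in\Lambda_\s$ it is continuous in $z$, and $\om(z)\le[f]_\s y^\s$.

\begin{cond}\label{f:cond}
With $\s\in(0,1)$, $q\in(0,\infty)$ and an integer $n>1/q$, the quantity
\[
\langle f\rangle_{\s,q}=[f]_\s+\sup_E\,|E|^{-\s}\Bigl(\int_{\widehat E}\om^q\,d\lambda\Bigr)^{1/q}
\]
is finite. The supremum is over non-empty open sets $E\subset\R$ of finite measure.
\end{cond}

\begin{thm}\label{main:thm}
Let $\s\in(0,1)$, $q\in(0,\infty)$, $p=\s q$, $n>1/q$, and let $f\in\Lambda_\s$. The following are equivalent.
\begin{enumerate}
\item[(i)] The function $f$ satisfies Condition \ref{f:cond}.
\item[(ii)] There is $M$ such that for all admissible $A,B,J$ and all $N\ge1$,
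\begin{equation}\label{major:eq}
\sum_{k=1}^N s_k\bigl(f(A)J-Jf(B)\bigr)^q\le M^q\|J\|^{q-p}\sum_{k=1}^N s_k(V)^p.
\end{equation}
\item[(iii)] There is $M$ such that for all admissible $A,B,J$,
\[
\|f(A)J-Jf(B)\|_q\le M\|J\|^{1-\s}\||V|^\s\|_q.
\]
\item[(iv)] There is $M$ such that $\|f(A)-f(B)\|_q\le M\|A-B\|^\s$ for all Hermitian matrices $A,B$ with $\rank(A-B)=1$.
\end{enumerate}
In each case the best $M$ is comparable to $\langle f\rangle_{\s,q}$, with constants depending only on $\s,q,n$.
\end{thm}

In particular, Condition \ref{f:cond} does not depend on the choice of $n>1/q$. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial, so we have to prove (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(i).

\begin{rem}
The set $\widehat E$ is the disjoint union of the sets $\widehat I$ over the components $I$ of $E$. If $p>1$, then the bound $\om\le[f]_\s y^\s$ gives $\int_{\widehat I}\om^qd\lambda\le C[f]_\s^q|I|^p$, so Condition \ref{f:cond} reduces to $f\in\Lambda_\s$, in agreement with \cite{AP2}. If $p=1$, it says that $\om^q\lambda$ is a Carleson measure. This holds, for instance, for all $f\in\Lambda_\s$ with $\int_0^\infty(y^{-\s}\sup_x\om)^q\,dy/y<\infty$, that is, for the class $B^\s_{\infty,1/\s}$, which is strictly larger than $B^\s_{\infty,1}$. If $p<1$, it says that $\om^q\lambda$ is a Carleson measure of order $p$ in the sense of Amar and Bonami \cite{AB}.
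\end{rem}

\begin{cor}\label{ideal:cor}
Let $\s\in(0,1)$ and $f\in\Lambda_\s$.
\begin{enumerate}
\item If $f$ satisfies Condition \ref{f:cond} and $\beta(\GS)<1/q$, then \eqref{main:eq} holds with $C(f)=C\langle f\rangle_{\s,q}$.
\item Let $0<b\le\infty$. The bound \eqref{main:eq} holds in every quasi-normed ideal with $\beta(\GS)<b$ if and only if $f$ satisfies Condition \ref{f:cond} for every $q>1/b$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{major:eq} and Proposition \ref{AP:prop}(2). For sufficiency in (2) choose $q$ with $\beta(\GS)<1/q<b$. For necessity take $\GS=\GS_q$.
\end{proof}

\begin{cor}\label{qual:cor}
Let $0<p<q<\infty$ and $f\in C(\R)$. The following are equivalent.
\begin{enumerate}
\item $f(A)-f(B)\in\GS_q$ for all bounded self-adjoint $A,B$ with $A-B\in\GS_p$.
\item On each bounded interval $f$ coincides with a function satisfying Condition \ref{f:cond} with $\s=p/q$.
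\end{enumerate}
\end{cor}

\begin{cor}\label{sing:cor}
Let $f\in C^n(\R\setminus\{x_0\})\cap C(\R)$, $n\ge1$, satisfy \eqref{sing:eq} and vanish outside $[x_0-R,x_0+R]$. Let $\beta(\GS)<n$; for example, let $\GS$ be $q$-normed with $nq>1$. Assume that either $0<\s<1$ and $\s\le\gamma$, or $\s=1<\gamma$ and $n\ge2$. Then \eqref{main:eq} holds with $C(f)=CR^{\gamma-\s}$, where $C=C(\GS,n,\s,\gamma)$. If $\s=\gamma<1$, no condition on the support is needed.
\end{cor}

\begin{rem}
The condition $nq>1$ cannot be relaxed. Let $n\ge2$ and $nq\le1$. The function $\sum_{l\ge1}l^{-n}2^{-ln}\cos(2^lx)$ is of class $C^n$, but not locally of class $B^{1/q}_{q,q}$. Its product with a suitable smooth cut-off supported away from $x_0$ satisfies \eqref{sing:eq}. By the necessary condition of \cite[Theorem 9.2]{AP2} quoted in the Introduction, \eqref{main:eq} fails for this product in $\GS_q$, for every $\s$.
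\end{rem}

\subsection{The case of a projection}
In Szeg\H o-type problems, see \cite{Sob}, one needs \eqref{main:eq} only when $J$ is a projection. This restriction does not enlarge the class of functions.

\begin{cor}
Let $\s\in(0,1)$, $q\in(0,\infty)$ and $f\in\Lambda_\s$. Condition \ref{f:cond} is necessary and sufficient for the bound
\[
\|f(PAP)P-Pf(A)\|_q\le C\||PA(I-P)|^\s\|_q
\]
to hold for all self-adjoint $A$ and orthogonal projections $P$ such that $PD(A)\subset D(A)$ and $PA(I-P)$ is bounded.
\end{cor}

\begin{proof}
For sufficiency apply (iii) to the triple $PAP,A,P$. Conversely, multiplying by $I-P$ on the right, we get the same bound for $Pf(A)(I-P)$. Take $A=A_1\oplus A_2$ and let $P$ project onto the vectors $u\oplus u$. Then $Pf(A)(I-P)$ and $PA(I-P)$ have the same singular values as $\frac12(f(A_1)-f(A_2))$ and $\frac12(A_1-A_2)$. This gives (iv).
\end{proof}

\section{Proof of Theorem \ref{main:thm}: sufficiency}\label{suff:sect}

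\subsection{Reduction to matrices}
The arguments in the next lemma are standard; compare \cite{AP2,HSZ}.

\begin{lem}\label{red:lem}
Let $\s\in(0,1]$ and $p=\s q$. Suppose that for all Hermitian matrices
\begin{equation}\label{two:eq}
\|f(A)-f(B)\|\le\|A-B\|^\s,\qquad \|f(A)-f(B)\|_q\le\|A-B\|_p^\s.
\end{equation}
Then \eqref{major:eq} holds for all admissible triples, with $M=M(\s,q)$.
\end{lem}

\begin{proof}
Put $T=f(A)J-Jf(B)$. First let $A,B$ be matrices and $J=I$. Split $V=V'+V''$, where $V'$ retains the $N$ eigenvalues of largest modulus, so that $\|V''\|\le s_N(V)$. By the first bound in \eqref{two:eq},
\[
s_k(T)\le s_k\bigl(f(B+V')-f(B)\bigr)+s_N(V)^\s.
\]
Together with the second bound this gives \eqref{major:eq}.

Let $A,B$ be bounded and $J=I$. Take finite rank projections $P_m\uparrow I$. Then $f(P_mAP_m)-f(P_mBP_m)\to T$ strongly and $s_k(P_mVP_m)\le s_k(V)$. Hence \eqref{major:eq} follows by semicontinuity.

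Next, let $Z=Z^*$, $\|Z\|\le1$, and let $U=(Z-i)(Z+i)^{-1}$. For any bounded $X$,
\begin{equation}\label{cayley:eq}
\begin{gathered}
U^*XU-X=2iU^*(Z+i)^{-1}[X,Z](Z+i)^{-1},\\
s_k([X,Z])\le s_k(U^*XU-X)\le2s_k([X,Z]).
\end{gathered}
\end{equation}
For bounded $A,B$ and $\|J\|=1$ take $Y=A\oplus B$ and
$Z=\bigl(\begin{smallmatrix}0&J\\J^*&0\end{smallmatrix}\bigr)$.
Then $T$ is a block of $[f(Y),Z]$, and $s_k([Y,Z])=s_{\lceil k/2\rceil}(V)$. Apply the previous case to the pair $U^*YU,Y$, and use \eqref{cayley:eq} with $X=Y$ and $X=f(Y)$. This proves \eqref{major:eq} for $\|J\|=1$, and by homogeneity for all $J$.

Finally, for unbounded $A,B$ let $E_m,F_m$ be their spectral projections for $[-m,m]$. Apply the bounded case to the parts of $A,B$ in the ranges of these projections and to $E_mJF_m$. The two quasi-commutators become $E_mVF_m$ and $E_mTF_m$. The latter are uniformly bounded (take $N=1$) and converge to $T$ on $D(B)$. Semicontinuity completes the proof.
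\end{proof}

By this lemma and Proposition \ref{AP:prop}(1), the implication (i)$\Rightarrow$(ii) reduces to the following claim: if $p\le1$ and $\langle f\rangle_{\s,q}\le1$, then
\begin{equation}\label{goal:eq}
\|f(A)-f(B)\|_q^q\le C\|A-B\|_p^p\quad\text{for all Hermitian matrices }A,B.
\end{equation}

Condition \ref{f:cond} will be used in the following form. For a continuous function $h:\Pi\to[0,1]$ let $h^*(s)=\sup\{h(z):s\in I_z\}$ be its non-tangential maximal function. The set $E=\{h^*>\varepsilon\}$ is open, and $\{h>\varepsilon\}\subset\widehat E$. Therefore, if $\langle f\rangle_{\s,q}\le1$, then for any $r>0$,
\begin{equation}\label{layer:eq}
\int_\Pi h^r\om^q\,d\lambda\le\int_0^1r\varepsilon^{r-1}\bigl|\{h^*>\varepsilon\}\bigr|^p\,d\varepsilon.
\end{equation}

\subsection{An integral representation}
Write $R(z;A)=(A-z)^{-1}$.

\begin{lem}\label{rep:lem}
Let $f\in\Lambda_\s$, $0<\s<1$. There is a continuous function $a$ on $\C\setminus\R$ such that $|a(z)|+|a(\bar z)|\le C_n\om(z)$ for $z\in\Pi$, and for all Hermitian matrices
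\begin{equation}\label{rep:eq}
f(A)-f(B)=\int_{\C\setminus\R}a(z)\,y\,\bigl(R(z;A)-R(z;B)\bigr)\,d\lambda.
\end{equation}
The integral converges absolutely.
\end{lem}

\begin{proof}
Choose $\kappa\in C_0^\infty(-1,1)$ with $\int \tau^k\kappa(\tau)d\tau=i^k$ for $0\le k<n$, and set
$\tilde f(z)=\int f(x+y\tau)\kappa(\tau)d\tau$. Then $\tilde f=f$ on $\R$, and $\tilde f(z)=O(|z|^\s)$ at infinity. For $y\neq0$ define
\[
a(z)=\frac y\pi\,\bar\partial\tilde f(z)=-\frac1{2\pi}\int f(x+y\tau)\bigl((1+i\tau)\kappa(\tau)\bigr)'d\tau.
\]
For a polynomial $Q$ of degree less than $n$ we have $\tilde Q(z)=Q(z)$. Thus the last integral does not change when $f$ is replaced by $f-Q$, and the bound for $a$ follows. In particular $|\bar\partial\tilde f|\le C[f]_\s|y|^{\s-1}$.

By the spectral decompositions of $A$ and $B$, it suffices to prove \eqref{rep:eq} for scalars $A=s$, $B=t$, $s\ne t$. The integral converges since $|y|^{\s-1}|s-z|^{-1}|t-z|^{-1}\in L^1(\R^2)$. If $f$ is smooth, apply the Cauchy--Pompeiu formula to $\tilde f$ on the disc $|z|<\rho$ at the points $s,t$, and subtract. The boundary term is $O(\rho^{\s-1})$, so \eqref{rep:eq} follows as $\rho\to\infty$. For general $f$ use mollification and dominated convergence.
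\end{proof}

The contribution of the lower half-plane to \eqref{rep:eq} is the adjoint of the same integral over $\Pi$ with $a(z)$ replaced by $-\overline{a(\bar z)}$. Hence in the estimates below it is enough to consider
\[
T_a=\int_\Pi a(z)\,y\,\bigl(R(z;A)-R(z;B)\bigr)\,d\lambda,\qquad |a|\le\om.
\]
By absolute convergence we may also assume that $a$ has compact support in $\Pi$.

\subsection{Proof of \eqref{goal:eq} for $q\le1$}
For a finite measure $\mu\ge0$ on $\R$ put $\CP\mu(z)=\int y|s-z|^{-2}d\mu(s)$. In the next proof the local expansion of the resolvents is borrowed from \cite{Sob}.

\begin{lem}\label{rank:lem}
Let $f\in\Lambda_\s$, $0<\s<1$, and $q\le1$. Let $A,B$ be Hermitian matrices with $\rank(A-B)=1$. Then there is a measure $\mu\ge0$ of total mass $\|A-B\|$ such that
\begin{equation}\label{rank:eq}
\|f(A)-f(B)\|_q^q\le C_{n,q}\int_\Pi h^q\om^q\,d\lambda,\qquad h=\min\{1,\CP\mu\}.
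\end{equation}
\end{lem}

\begin{proof}
Let $A-B=\pm(\cdot,u)u$, and let $\mu$ be the mean of the spectral measures of $A$ and $B$ associated with $u$. By the resolvent identity, $R(z;A)-R(z;B)$ has rank one and norm $\|R(z;A)u\|\|R(\bar z;B)u\|$. This norm is also at most $2/y$, so
\[
y\|R(z;A)-R(z;B)\|\le2h(z).
\]
Partition $\Pi$ into the squares $\Omega_\Delta=\Delta\times(|\Delta|,2|\Delta|]$, where $\Delta$ runs over the dyadic intervals. Let $z_\Delta=x_\Delta+iy_\Delta$ be the centre of $\Omega_\Delta$, and write $R_1=R(z_\Delta;A)$, $R_2=R(z_\Delta;B)$. On $\Omega_\Delta$ we have $|z-z_\Delta|\le y_\Delta/2$ and
\[
R(z;A)-R(z;B)=\sum_{k=0}^\infty(z-z_\Delta)^k\sum_{l=0}^kR_1^l(R_1-R_2)R_2^{k-l}.
\]
Each operator in the double sum has rank one and does not depend on $z$. Integrating term by term and using the subadditivity of $\|\cdot\|_q^q$, we get
\[
\|T_a\|_q^q\le C\sum_{k=0}^\infty(k+1)2^{-kq}\ \sum_\Delta h(z_\Delta)^q\sup_{\Omega_\Delta}\om^q.
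\]
The rectangles $\Omega_\Delta'=\Delta\times(4|\Delta|,8|\Delta|]$ are disjoint, and $\lambda(\Omega'_\Delta)=1/8$. If $z\in\Omega_\Delta$ and $z'\in\Omega'_\Delta$, then $I_z\subset I_{z'}$, whence $\om(z)\le8\om(z')$. Also $h(z_\Delta)\le Ch(z')$ by Harnack's inequality. Thus the sum over $\Delta$ is bounded by a constant times the integral in \eqref{rank:eq}.
\end{proof}

Let $\langle f\rangle_{\s,q}\le1$. By the weak type maximal inequality for Poisson integrals, $|\{h^*>\varepsilon\}|\le C\mu(\R)/\varepsilon$. Since $p<q$, the bounds \eqref{rank:eq} and \eqref{layer:eq} give
\[
\|f(A)-f(B)\|_q^q\le C\|A-B\|^p\int_0^1\varepsilon^{q-p-1}d\varepsilon\le C\|A-B\|^p
\]
for rank one perturbations. For general matrices, pass from $B$ to $A$ by adding the terms of the spectral decomposition of $A-B$ one at a time. Subadditivity yields \eqref{goal:eq}.

\subsection{Proof of \eqref{goal:eq} for $q>1$}
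Let $\GH=\C^d$. For a measurable matrix function $b$ on $\Pi$ define the operators $\CE_b^\pm:L^2(\R_+;\GH)\to L^2(\Pi,\lambda;\GH)$ by
\[
(\CE_b^\pm g)(z)=y^{1/2}b(z)\int_0^\infty e^{\pm i\tau x-\tau y}g(\tau)\,d\tau.
\]
We need a matrix version of a familiar bound for embeddings of the Hardy space.

\begin{lem}\label{emb:lem}
If $2\le r<\infty$, then $\|\CE_b^\pm\|_r^r\le C_r\int_\Pi\|b(z)\|_r^r\,d\lambda$, with $C_r$ independent of $d$.
\end{lem}

\begin{proof}
For $l\in\mathbb Z$ let $\CE_{b,l}$ be the same operator with the integration restricted to $2^l\le\tau y<2^{l+1}$. Plancherel's theorem in $x$ gives
\[
\|\CE_{b,l}\,g\|^2\le2\pi\sup\|b\|^2\int_0^\infty\|g(\tau)\|^2\int_{2^l/\tau}^{2^{l+1}/\tau}e^{-2\tau y}\frac{dy}y\,d\tau,
\]
so $\|\CE_{b,l}\|\le Ce^{-2^l}\sup\|b\|$. Integrating the square of the kernel, we find that $\|\CE_{b,l}\|_2^2\le2^le^{-2^{l+1}}\int\|b\|_2^2d\lambda$. Complex interpolation of the linear map $b\mapsto\CE_{b,l}$ now gives
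\[
\|\CE_{b,l}\|_r\le C2^{l/r}e^{-2^l}\Bigl(\int\|b\|_r^r\,d\lambda\Bigr)^{1/r}.
\]
It remains to sum over $l\in\mathbb Z$.
\end{proof}

Let $p\le1<q$ and $\langle f\rangle_{\s,q}\le1$. By comparing both $A$ and $B$ with $B+V_+=A+V_-$, we may assume that $V=A-B\ge0$. Put $K=V^{1/2}$ and
\[
\Phi(\zeta)=\int_\Pi a(z)\,y\,(B+\zeta V-z)^{-1}d\lambda,\qquad\im\zeta\le0.
\]
The resolvent here has norm at most $1/y$, and $a$ is compactly supported. So $\Phi$ is bounded and continuous for $\im\zeta\le0$, and analytic for $\im\zeta<0$. Moreover $T_a=\Phi(1)-\Phi(0)$. We shall prove that
\begin{equation}\label{third:eq}
\|\Phi'''(\zeta)\|_q\le Ct^{\s-3}\|V\|_p^\s,\qquad t=-\im\zeta>0.
\end{equation}
Fix $\zeta$ and write
\[
L=B+\zeta V,\qquad R(z)=(L-z)^{-1},\qquad G(z)=tKR(z)K.
\]

\underline{Step 1: factorization.}
Define
\[
(W_+u)(\tau)=\sqrt{2t}\,Ke^{-i\tau L}u,\qquad(W_-u)(\tau)=\sqrt{2t}\,Ke^{i\tau L^*}u.
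\]
Since $\frac d{d\tau}\|e^{-i\tau L}u\|^2=-\|(W_+u)(\tau)\|^2$, the map $W_+:\GH\to L^2(\R_+;\GH)$ is a contraction. The same argument applies to $W_-$. Furthermore,
\begin{equation}\label{laplace:eq}
\begin{aligned}
KR(z)u&=\frac i{\sqrt{2t}}\int_0^\infty e^{i\tau z}(W_+u)(\tau)\,d\tau,\\
KR(z)^*u&=\frac{-i}{\sqrt{2t}}\int_0^\infty e^{-i\tau\bar z}(W_-u)(\tau)\,d\tau.
\end{aligned}
\end{equation}
Differentiating three times we obtain
\[
\Phi'''(\zeta)=-6t^{-2}\int_\Pi y\,R(z)K\,b(z)\,KR(z)\,d\lambda,\qquad b=aG^2.
\]
By the polar decomposition, $b=b_1^*b_2$ with $\|b_1\|_{2q}^{2q}=\|b_2\|_{2q}^{2q}=\|b\|_q^q$. In view of \eqref{laplace:eq},
\[
\Phi'''(\zeta)=3t^{-3}\,W_-^*(\CE_{b_1}^-)^*\CE_{b_2}^+W_+.
\]
H\"older's inequality and Lemma \ref{emb:lem} with $r=2q$ show that
\begin{equation}\label{fact:eq}
\|\Phi'''(\zeta)\|_q^q\le Ct^{-3q}\int_\Pi\|G(z)\|_{2q}^{2q}\,\om^q\,d\lambda.
\end{equation}

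\underline{Step 2: use of Condition \ref{f:cond}.}
If $v=R(z)Ku$, then taking the imaginary part of $((L-z)v,v)=(u,Kv)$ gives $t\|Kv\|^2\le\|u\|\|Kv\|$. Hence $\|G(z)\|\le1$. Let $e_j$ be an orthonormal basis with $Ve_j=s_je_j$. Then
\[
\|G(z)\|_{2q}^{2q}\le\|G(z)\|_2^2=\sum_jh_j(z)^2,\qquad h_j(z)=\|G(z)e_j\|\le1.
\]
By \eqref{laplace:eq}, the function $G(z)e_j=t\sqrt{s_j}\,KR(z)e_j$ belongs to the $\GH$-valued Hardy space $H^2$, and the square of its norm is at most $\pi ts_j$. Since $h_j$ is majorized by the Poisson integral of its boundary values, the maximal theorem gives $\|h_j^*\|_{L^2}^2\le Cts_j$. As $p\le1$, the bound \eqref{layer:eq} and Jensen's inequality yield
\[
\int_\Pi h_j^2\om^q\,d\lambda\le\Bigl(\int_0^12\varepsilon\,|\{h_j^*>\varepsilon\}|\,d\varepsilon\Bigr)^p=\|h_j^*\|_{L^2}^{2p}\le C(ts_j)^p.
\]
Summing over $j$ and substituting in \eqref{fact:eq}, we arrive at \eqref{third:eq}.

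\underline{Step 3: integration.}
Since $\Phi$ is bounded, $\Phi'$ and $\Phi''$ tend to zero as $t\to\infty$. Integrate \eqref{third:eq} twice along vertical half-lines. Because $\s<1$, this gives $\|\Phi'(\zeta)\|_q\le Ct^{\s-1}\|V\|_p^\s$. Now integrate along the polygonal path with vertices $0,-i,1-i,1$. Because $\s>0$, we get $\|T_a\|_q\le C\|V\|_p^\s$. This proves \eqref{goal:eq}, and with it the implication (i)$\Rightarrow$(ii). \qed

\section{Proof of Theorem \ref{main:thm}: necessity}\label{nec:sect}

Assume (iv) with $M=1$. The scalar case gives $[f]_\s\le1$. The functions $\re f$ and $\im f$ satisfy (iv) with a constant depending only on $q$, so we may assume that $f$ is real. By the finite rank approximation used in Lemma \ref{red:lem}, the bound (iv) extends to bounded operators. We must show that
\begin{equation}\label{nec:eq}
\int_{\widehat E}\om^q\,d\lambda\le C|E|^p.
\end{equation}
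By monotone convergence we may take $E$ to be a finite union of bounded intervals.

\subsection{Test operators}
Let $P_+$ be the orthogonal projection of $L^2(\R)$ onto the Hardy space $H^2=H^2(\Pi)$, and let $P_-=I-P_+$. The operator $S=P_+-P_-$ has the singular kernel $i\pi^{-1}(s-s')^{-1}$. We identify bounded functions with multiplication operators.

\begin{lem}\label{test:lem}
Let $\phi\in L^2(\R)$, $0\le\phi\le1$, and let $f\phi$ be bounded. Then the operator $D_\phi=(f\phi)S\phi-\phi S(f\phi)$ satisfies $\|D_\phi\|_q\le\|\phi\|_{L^2}^{2\s}$.
\end{lem}

\begin{proof}
If $\phi$ is supported in $[-m,m]$, let $A$ be multiplication by the variable on $L^2(-m,m)$, and let $Z=\phi S\phi$. Then $[A,Z]=i\pi^{-1}(\cdot,\phi)\phi$ and $[f(A),Z]=D_\phi$. By \eqref{cayley:eq}, the operator $U^*AU-A$ has rank at most one and norm at most $\|\phi\|_{L^2}^2$, while $\|D_\phi\|_q\le\|f(U^*AU)-f(A)\|_q$. Now use (iv). For general $\phi$, truncate and use semicontinuity.
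\end{proof}

\subsection{Proof of \eqref{nec:eq} for $q>1$}
We use the argument of Rochberg and Semmes \cite{RS}. Let $\chi_z$ be the characteristic function of $I_z$, and let $\ell_z(s)=y^{-1}(s-x)\chi_z(s)$. For a bounded operator $X$ on $L^2(\R)$ put
\[
(\Xi X)(z)=\frac1{|I_z|}\int_{I_z}\bigl(|X\chi_z|+|X\ell_z|\bigr)\,ds.
\]
The map $\Xi$ is sublinear, and $\Xi X\le2\|X\|$. If $X=\sum s_j(\cdot,v_j)u_j$ is the Schmidt expansion of a trace class operator, then
\[
(\Xi X)(z)\le yN(x),\qquad N=4\sum_js_j\,\mathcal Mu_j\,\mathcal Mv_j,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Consequently,
\[
\lambda\{\Xi X>\varepsilon\}\le\int_\R\int_{\varepsilon/N(x)}^\infty\frac{dy}{y^2}\,dx=\frac{\|N\|_{L^1}}\varepsilon\le\frac{C\|X\|_1}\varepsilon.
\]
By real interpolation, $\|\Xi X\|_{L^q(\lambda)}\le C_q\|X\|_q$ for $1<q<\infty$.

Let $D=D_\phi$, where $\phi$ is the characteristic function of $E$. On $E\times E$ this operator has the kernel $i\pi^{-1}(f(s)-f(s'))/(s-s')$. For $z\in\widehat E$ and $s\in I_z$ we therefore have
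\[
\frac i\pi\int_{I_z}\bigl(f(s)-f(s')\bigr)ds'=(s-x)(D\chi_z)(s)-y(D\ell_z)(s).
\]
Approximating $f$ by its mean over $I_z$, we see that $\om\le\frac\pi2\,\Xi D$ on $\widehat E$. Now \eqref{nec:eq} follows from Lemma \ref{test:lem}.

\subsection{Proof of \eqref{nec:eq} for $q\le1$}
For $\psi\in L^2\cap L^\infty$ let $\Gamma_\psi g=P_-(\psi g)$, $g\in H^2$, be the Hankel operator, and let $\Psi=\overline{P_-\psi}\in H^2$. The theorem of Peller and Semmes, see \cite[Ch.~6]{Pel} and \cite{Sem}, gives for $n>1/q$ the bound
\begin{equation}\label{peller:eq}
\int_\Pi|y^n\Psi^{(n)}(z)|^q\,d\lambda\le C\|\Gamma_\psi\|_q^q.
\end{equation}

\begin{lem}\label{hankel:lem}
Let $q\le1$ and $\Gamma_\psi\in\GS_q$. There is a measure $\rho\ge0$ on $\Pi$ such that $\rho(\Pi)\le C\|\Gamma_\psi\|_q^q$ and
\[
\Bigl|\int_\R\psi g\,dx\Bigr|^q\le\int_\Pi|y\,g(z)|^q\,d\rho(z)\quad\text{for all }g\in H^2.
\]
\end{lem}

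\begin{proof}
By Plancherel's theorem,
\[
\int_\R\psi g\,dx=\int_\R g\overline\Psi\,dx=c_n\int_0^\infty y^{n-1}\int_\R g(z)\overline{\Psi^{(n)}(z)}\,dx\,dy.
\]
The modulus of this is at most $C\int Y\,d\lambda$, where $Y=y^{n+1}|g\Psi^{(n)}|$. Since $|g\Psi^{(n)}|^q$ is subharmonic, averaging over the disc of radius $y/2$ centred at $z$ gives $Y(z)^q\le C\int Y^qd\lambda$. Hence
\[
\int Y\,d\lambda\le(\sup Y)^{1-q}\int Y^qd\lambda\le C\Bigl(\int Y^qd\lambda\Bigr)^{1/q}.
\]
By \eqref{peller:eq} we can take $d\rho=C|y^n\Psi^{(n)}|^qd\lambda$.
\end{proof}

\underline{Step 1: an analytic partition of unity adapted to $E$.}
For $z\in\Pi$ and $t\ge1$ put
\[
F(z)=\frac1\pi\int_E\frac{ds}{s-z},\qquad\eta=\im F,\qquad g_t=\frac1{1-itF},\qquad w_t=1-g_t.
\]
Here $\eta\in(0,1)$ is the harmonic measure of $E$. Since $\re(-itF)=t\eta>0$, we have
\[
|g_t|\le(1+t\eta)^{-1},\qquad|w_t|^2\le\re w_t\le1,\qquad|w_{2t}|\le2|w_t|.
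\]
The bounded harmonic function $\re w_t$ is the Poisson integral of its boundary values, so
\[
\|w_t\|_{L^2}^2\le\int_\R\re w_t\,dx=\lim_{y\to\infty}\pi y\re w_t(iy)=t|E|.
\]
Also $w_t(x)=O(|x|^{-1})$ at infinity. As $F\ne0$ a.e.\ on $\R$, we have $w_t\to1$ a.e.\ when $t\to\infty$.

Set $u_0=1$ and $v_0=w_1^2$. For $j\ge1$ set
\[
u_j=g_{2t},\qquad v_j=w_t(w_t+w_{2t}),\qquad t=2^{j-1}.
\]
The identity $w_{2t}-w_t=g_{2t}w_t$ shows that $u_jv_j=w_{2t}^2-w_t^2$. Thus
\begin{equation}\label{unity:eq}
\sum_{j=0}^\infty u_jv_j=1\ \text{ a.e.\ on }\R,\qquad|u_j|\le\frac2{1+2^j\eta}\ \text{ on }\Pi,
\end{equation}
and the partial sums of the series are bounded by $1$.

\underline{Step 2: Hankel operators.}
Let $\psi_j=fv_j\in L^2\cap L^\infty$. Each $v_j$ is a product $w'w''$ of bounded analytic functions such that $\phi=|w'|\le1$, $|w''|\le3\phi$ and $\|\phi\|_{L^2}^2\le2^j|E|$. Moreover, $f\phi$ is bounded. For $g\in H^2$ we have $S(w'g)=w'g$, and hence
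\[
\frac{w''}\phi D_\phi\frac{w'}\phi\,g=w''(I-S)(fw'g)=2w''P_-(fw'g).
\]
Since $w''H^2\subset H^2$, the projection $P_-$ maps the right-hand side to $2\Gamma_{\psi_j}g$. By Lemma \ref{test:lem}, $\|\Gamma_{\psi_j}\|_q\le C(2^j|E|)^\s$. So the measures $\rho_j$ that Lemma \ref{hankel:lem} assigns to $\psi_j$ satisfy
\begin{equation}\label{mass:eq}
\rho_j(\Pi)\le C2^{jp}|E|^p.
\end{equation}

\underline{Step 3: a pointwise bound for $\om$.}
Fix $\theta\in(\s,1)$ and put $\alpha=\theta q$, so that $p<\alpha<q\le1$. Let $z\in\Pi$. By duality, $\om(z)=\int f\varphi\,ds$ for some real function $\varphi$ which is supported in $I_z$, is bounded by $|I_z|^{-1}$, and is orthogonal to the polynomials of degree less than $n$. We have $\varphi=2\re\varphi_+$ on $\R$, where $\varphi_+=P_+\varphi$ is given by
\[
\varphi_+(z')=\frac1{2\pi i}\int\frac{\varphi(s)}{s-z'}\,ds,\qquad z'=x'+iy'\in\Pi.
\]
If $|z'-x|\ge2y$, the vanishing moments give $|\varphi_+(z')|\le Cy^n|z'-x|^{-n-1}$. For all $z'$, the inequality $|s-z'|\ge(y')^{1-\theta}|s-x'|^\theta$ gives $y'|\varphi_+(z')|\le C(y'/y)^\theta$. Together these bounds show that
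\[
|y'\varphi_+(z')|^q\le Ck(z,z'),\qquad k(z,z')=\frac{(y')^\alpha\,y^{nq}}{(y+|x-z'|)^{nq+\alpha}}.
\]
The first bound also shows that $f\varphi_+\in L^1(\R)$. By \eqref{unity:eq} and dominated convergence,
\[
\om(z)=2\re\sum_{j=0}^\infty\int_\R\psi_j\,u_j\varphi_+\,ds.
\]
Applying Lemma \ref{hankel:lem} with $g=u_j\varphi_+$, we obtain
\begin{equation}\label{point:eq}
\om(z)^q\le C\sum_{j=0}^\infty\int_\Pi\frac{k(z,z')}{(1+2^j\eta(z'))^q}\,d\rho_j(z').
\end{equation}

\underline{Step 4: integration over $\widehat E$.}
Since $\widehat E\subset E\times\R_+$ and $nq>1$, integration in $y$ gives
\[
\int_{\widehat E}k(z,z')\,d\lambda(z)\le C\int_E\frac{(y')^\alpha}{|x-z'|^{1+\alpha}}\,dx.
\]
Write $\eta=\eta(z')$. Where $|x-z'|\le y'/\eta$, the last integrand is at most $\eta^{\alpha-1}y'|x-z'|^{-2}$, whose integral over $E$ equals $\pi\eta^\alpha$. The set $\{x\in\R:|x-z'|>y'/\eta\}$ contributes at most $C\eta^\alpha$. Hence the left-hand side does not exceed $C\eta^\alpha$. As $\eta^\alpha(1+2^j\eta)^{-q}\le2^{-j\alpha}$, we deduce from \eqref{point:eq} and \eqref{mass:eq} that
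\[
\int_{\widehat E}\om^q\,d\lambda\le C\sum_{j=0}^\infty2^{-j\alpha}\rho_j(\Pi)\le C|E|^p\sum_{j=0}^\infty2^{-j(\alpha-p)}\le C|E|^p.
\]
This is \eqref{nec:eq}, and the proof of Theorem \ref{main:thm} is complete. \qed

\section{Proofs of Corollaries \ref{qual:cor} and \ref{sing:cor}}\label{cor:sect}

Both proofs use a bound for smooth functions. Its Lipschitz part is also contained in the main theorem of \cite{MS}.

\begin{lem}\label{smooth:lem}
Let $1/n<q\le1$ and $g\in C_0^n(-r,r)$. For Hermitian matrices with $\rank(A-B)=1$,
\[
\|g(A)-g(B)\|_q\le C_{n,q,r}\|g\|_{C^n}\min\{1,\|A-B\|\}.
\]
\end{lem}

\begin{proof}
Let $\|g\|_{C^n}=1$. The oscillation $\om$ of $g$ vanishes for $|x|\ge r+y$, and $\om\le C\min\{y^n,y^{-1}\}$. Let $h$ and $\mu$ be as in Lemma \ref{rank:lem}. Since $\int\CP\mu(x+iy)\,dx=\pi\mu(\R)$, H\"older's inequality gives
\[
\int_{|x|<r+y}h^q\,dx\le C(1+y)\min\{1,\mu(\R)\}^q.
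\]
The function $(1+y)y^{-2}\min\{y^{nq},y^{-q}\}$ is integrable on $\R_+$, so the claim follows from \eqref{rank:eq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{qual:cor}]
Theorem \ref{main:thm} gives (2)$\Rightarrow$(1). Assume (1) and fix $R>0$. We claim that there are $\delta>0$ and $C$ such that
\begin{equation}\label{local:eq}
\|f(A)-f(B)\|_q^q\le C\|A-B\|_p^p
\end{equation}
for all Hermitian matrices with $\|A\|,\|B\|\le R$ and $\|A-B\|_p\le\delta$. Otherwise there are matrices $A_k,B_k$ of norm at most $R$ with
\[
0<\varepsilon_k:=\|A_k-B_k\|_p^p\le2^{-k},\qquad\|f(A_k)-f(B_k)\|_q^q\ge2^k\varepsilon_k.
\]
Take $m_k$ copies of the $k$th pair, where $2^{-k}\le m_k\varepsilon_k\le2^{1-k}$. The orthogonal sum of all these pairs contradicts (1).

By subdividing the segment between $B$ and $A$, we see that \eqref{local:eq} holds with any prescribed $\delta$ and a larger $C$. Choose a real $\tau\in C_0^\infty(\R)$ with $|\tau|\le R$ and $\tau(x)=x$ for $|x|\le R/2$. If $\rank(A-B)=1$, then Lemma \ref{smooth:lem} with the exponent $\min\{p,1\}$ gives $\|\tau(A)-\tau(B)\|_p\le C\min\{1,\|A-B\|\}$. Applying \eqref{local:eq} to $\tau(A),\tau(B)$, we find that $f\circ\tau$ satisfies (iv), and in particular lies in $\Lambda_\s$. By Theorem \ref{main:thm} it satisfies Condition \ref{f:cond}. It coincides with $f$ on $[-R/2,R/2]$.
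\end{proof}

\begin{proof}[Proof of Corollary \ref{sing:cor}]
Assume that $x_0=0$.

Let $\s<1$. After division by $R^{\gamma-\s}$ the function satisfies \eqref{sing:eq} with $\gamma=\s$, and we make no further use of its support. Choose $q$ with $\max\{\beta(\GS),\s\}<1/q<n$, so that $p=\s q<1$. The bound for $f'$ gives $[f]_\s\le C$, whence $\om\le Cy^\s$. For $y\le|x|/2$, Taylor's formula gives $\om\le Cy^n|x|^{\s-n}$. Therefore $\int_0^\infty\om^qy^{-2}dy\le C|x|^{p-1}$, and
\[
\int_{\widehat E}\om^q\,d\lambda\le C\int_E|x|^{p-1}dx\le C|E|^p.
\]
Now apply Corollary \ref{ideal:cor}(1).

Let $\s=1<\gamma$ and $n\ge2$. By scaling we may take $R=1$. Choose $q$ with $\max\{\beta(\GS),1\}<1/q<n$. A dyadic partition of unity gives
\[
f(x)=\sum_{j\ge0}2^{-j\gamma}f_j(2^jx),\qquad f_j\in C_0^n(-2,2),\quad\|f_j\|_{C^n}\le C.
\]
By Lemma \ref{smooth:lem} and subadditivity, $\|f_j(A)-f_j(B)\|_q\le C\|A-B\|_q$ for all Hermitian matrices. The same bound holds in the operator norm, because $\int|\xi\hat f_j(\xi)|\,d\xi\le C$ and $\|e^{i\xi A}-e^{i\xi B}\|\le|\xi|\|A-B\|$. Since $\gamma>1$, summation over $j$ gives \eqref{two:eq} with $\s=1$ for a fixed multiple of $f$. Lemma \ref{red:lem} and Proposition \ref{AP:prop}(2) finish the proof.
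\end{proof}

\end{document}
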